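\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}
\def\one{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The Fourier Dimension of Sets of Well-Approximable Matrices]{A Short Proof of the Fourier Dimension Formula for Sets of Well-Approximable Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Cai and Hambrook's formula for the Fourier dimension of the set of $\Psi$-well-approximable $m \times n$ matrices, in its full generality. Both inequalities come from one estimate for the Fourier coefficients of a periodic bump function. For the lower bound, we average the bump functions with weights that cancel $\Psi$ from this estimate. No selection of scales or splitting into frequency ranges is then needed.
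\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

For a finite Borel measure $\mu$ on $\RR^d$, write $\widehat{\mu}(\xi) = \int e^{-2\pi i \xi \cdot x}\, d\mu(x)$. Given $E \subseteq \RR^d$, let $\mathcal{P}(E)$ consist of the Borel probability measures $\mu$ with $\supp \mu \subseteq E$. The Fourier dimension of $E$ records the best power decay available to such measures:
$$
\dim_F E = \sup\{\beta \in [0,d] : \text{some } \mu \in \mathcal{P}(E) \text{ satisfies } |\widehat{\mu}(\xi)| \ll |\xi|^{-\beta/2} \text{ for } \xi \neq 0\},
$$
with $\dim_F \emptyset = 0$. For Borel sets it never exceeds the Hausdorff dimension (see \cite{mattila}). Sets for which the two agree are named after Salem \cite{salem}, who constructed random examples of fractional dimension. The first deterministic examples of fractional dimension are due to Kaufman \cite{kaufman} (see also \cite{bluhm}). He proved that, for $\tau > 1$, the set
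$$
E(\tau) = \{x \in \RR : |xq - r| < q^{-\tau} \text{ for infinitely many } (r,q) \in \ZZ \times \NN\}
$$
has Fourier dimension $2/(1+\tau)$, which is its Hausdorff dimension by the Jarn\'{\i}k--Besicovitch theorem.

\subsection{Definition of Well-Approximable Matrices}

Throughout, $|\cdot|$ is the max norm, and points of $\RR^{mn}$ are viewed as $m \times n$ matrices. Fix $m,n \in \NN$, a set of denominators $Q \subseteq \ZZ^n$, an approximation function $\Psi : \ZZ^n \to [0,\infty)$, and a shift $\theta \in \RR^m$. The corresponding set of $\Psi$-well-approximable matrices is
$$
E(m,n,Q,\Psi,\theta) = \{x \in \RR^{mn} : |xq - r - \theta| < \Psi(q) \text{ for infinitely many } (r,q) \in \ZZ^m \times Q\}.
$$
Following \cite{cai-hambrook}, put $\Psi_*(q) = \Psi(q)/|q|$ for $q \neq 0$, and
$$
s(Q,\Psi) = \inf\Big\{ s \geq 0 : \sum_{q \in Q \setminus \{0\}} \Psi_*(q)^s < \infty \Big\}.
$$

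\subsection{Previous Results}

For $Q = \ZZ^n$ and $\Psi(q) = |q|^{-\tau}$ with $\tau > n/m$, Hambrook \cite{hambrook} bounded the Fourier dimension below by $\min\{2n/(1+\tau), mn\}$, and Hambrook and Yu \cite{hambrook-yu} proved that this is sharp when $\theta = 0$. Cai and Hambrook \cite{cai-hambrook} then treated arbitrary $Q$, $\Psi$, and $\theta$ under a convergence hypothesis. Their result is Theorem \ref{main-thm} below.

Tan and Zhou \cite{tan-zhou-mult} answered a question from \cite{cai-hambrook} about the divergence case. Multiplicative and weighted analogs of the theorem appear in \cite{tan-zhou-mult} and \cite{he}. For $m=n=1$, Tan and Zhou \cite{tan-zhou-ds} reproved the theorem while extending it to moving shifts and coprime numerators. He, Li, and Wang \cite{he-li-wang} computed the Fourier dimension of sets of exactly approximable matrices when $\Psi$ is a non-increasing function of $|q|$.

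The lower bounds in \cite{cai-hambrook}, \cite{he-li-wang}, and \cite{tan-zhou-ds} all come from averaging bump functions, with equal weights, over the denominators at a carefully chosen scale. To handle general $\Psi$, Cai and Hambrook divide $Q$ into dyadic level sets of $\Psi_*$, find large level sets by pigeonholing, delete the divisors of small frequencies, and show that enough denominators survive. They then estimate a convolution in three frequency regimes. The proof in \cite{tan-zhou-ds} does without the deletion, but keeps the level sets, the pigeonholing, and a division into frequency ranges.

\subsection{Main Theorem}

Our purpose is to give a simpler proof of the following result.

\begin{theorem}[Cai and Hambrook {\cite[Theorem 1.4.1]{cai-hambrook}}]\label{main-thm}
Assume that $\sum_{q \in Q} \Psi(q)^m$ converges. Then
$$
\dim_F E(m,n,Q,\Psi,\theta) = \min\{2s(Q,\Psi), mn\}.
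$$
\end{theorem}

The theorem is immediate from the next two propositions, which give the upper and the lower bound respectively.

\begin{prop}\label{upper}
Assume that $\sum_{q \in Q} \Psi(q)^m$ converges, and let $s > s(Q,\Psi)$. If a Borel probability measure $\mu$ on $\RR^{mn}$ satisfies $|\widehat{\mu}(\xi)| \ll |\xi|^{-s}$ for $\xi \neq 0$, then $\mu(E(m,n,Q,\Psi,\theta)) = 0$.
\end{prop}

\begin{prop}\label{lower}
Let $0 < s < s(Q,\Psi)$. Then some compact subset of $E(m,n,Q,\Psi,\theta)$ supports a Borel probability measure $\mu$ with $|\widehat{\mu}(\xi)| \ll (1+|\xi|)^{-s}$ for all $\xi \in \RR^{mn}$.
\end{prop}

The main simplification is Lemma \ref{average}. The bump function attached to $q$ has Fourier coefficient $O((\Psi_*(q)|\ell|)^{-t})$ at the frequency $\ell \neq 0$, for any fixed $t \geq 0$. We give it the weight $\Psi_*(q)^t$, so that its contribution is $O(|\ell|^{-t})$ whatever $q$ and $\Psi(q)$ may be. Only divisors of $\ell$ contribute. The weighted sum over an \emph{arbitrary} finite set of denominators therefore obeys one decay estimate at all non-zero frequencies, with a constant that does not depend on the set. When $t < s(Q,\Psi)$, the total weight can be made arbitrarily large, and dividing by it makes that constant arbitrarily small. This replaces the level sets, the pigeonholing, and the deletion. It also reduces the convolution estimate to the triangle inequality.

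For the upper bound, the same coefficient estimate with a different $t$ bounds the measure of each approximation set in a single computation. It takes the place of the lattice lemma of \cite{cai-hambrook}, with its surface measures on hyperplanes, and of the countable stability lemma used there.

Several ingredients are borrowed. Building the measure as a product of periodic densities, controlled by a stability lemma, is Kaufman's method \cite{kaufman}. Lemmas \ref{bump} and \ref{divisor} are standard and correspond to Lemmas 4.2.1 and 4.1.3 of \cite{cai-hambrook}, which build on \cite{hambrook}. The closest precedent for Lemma \ref{average} that we know is in Fraser and Nguyen \cite[Section 5]{fraser-nguyen}. For regular decreasing approximation functions on the line, they average over long blocks of primes with non-summable weights such as $1/q$, and estimate the result by splitting the primes into three ranges. The weighted supremum norm (compare \cite{korner}) and Peetre's inequality, which we use in Lemma \ref{stability}, are familiar tools. The strategy for the upper bound, a Fourier expansion followed by the Borel--Cantelli lemma, is that of \cite{pvzz}, \cite{hambrook-yu}, and \cite{cai-hambrook}.

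No result from these papers is assumed below. We use only basic facts about Fourier series and transforms of smooth functions, the convergence case of the Borel--Cantelli lemma, and weak compactness of bounded sequences of measures on a compact set.

\section{Periodic Bump Function}

\subsection{Preliminaries}

Abbreviate $E = E(m,n,Q,\Psi,\theta)$. For fixed $x$ and $q$, only finitely many $r$ satisfy $|xq-r-\theta| < \Psi(q)$. Hence
\begin{equation}\label{limsup}
E = \bigcap_{N=1}^{\infty} U_N, \qquad U_N = \bigcup_{q \in Q,\ |q| \geq N} A_q,
\end{equation}
where
$$
A_q = \{x \in \RR^{mn} : |xq - r - \theta| < \Psi(q) \text{ for some } r \in \ZZ^m\}.
$$
We may assume that every $q \in Q$ has $q \neq 0$ and $\Psi(q) > 0$, since discarding the other elements affects neither $E$ nor $s(Q,\Psi)$.

For $k \in \ZZ^m$ and $q \in \ZZ^n$, the matrix $kq^T = (k_i q_j) \in \ZZ^{mn}$ satisfies
\begin{equation}\label{rank-one}
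k \cdot (xq) = (kq^T) \cdot x, \qquad |kq^T| = |k|\,|q|.
\end{equation}
When a function is periodic for the integer lattice, a hat denotes its Fourier coefficients.

\subsection{Fourier Coefficient Lemma}

Given $\phi \in C_c^{\infty}(\RR^m)$ and $q \in Q$, define the smooth $\ZZ^{mn}$-periodic function
$$
\Phi_q(x) = \Psi(q)^{-m} \sum_{r \in \ZZ^m} \phi\left( \frac{xq - r - \theta}{\Psi(q)} \right).
$$

\begin{lemma}\label{bump}
There is an absolutely convergent expansion
$$
\Phi_q(x) = \widehat{\phi}(0) + \sum_{k \in \ZZ^m \setminus \{0\}} c_{q,k}\, e^{2\pi i (kq^T) \cdot x}
$$
in which, for every $t \geq 0$,
\begin{equation}\label{coeff}
|c_{q,k}| \leq C_t\, (\Psi(q)|k|)^{-t}.
\end{equation}
The constant $C_t$ depends only on $\phi$ and $t$.
\end{lemma}

\begin{proof}
For $\delta > 0$, the smooth periodic function $y \mapsto \delta^{-m} \sum_r \phi((y-r)/\delta)$ has Fourier series $\sum_k \widehat{\phi}(\delta k) e^{2\pi i k \cdot y}$. Substituting $\delta = \Psi(q)$ and $y = xq - \theta$ gives the expansion, with $c_{q,k} = e^{-2\pi i k \cdot \theta}\, \widehat{\phi}(\Psi(q)k)$. Take $C_t = \sup_{y \neq 0} |y|^t |\widehat{\phi}(y)|$, which is finite because $\widehat{\phi}$ is a Schwartz function.
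\end{proof}

\section{Proof of Proposition \ref{upper}}

The series $\sum_{q \in Q} \Psi_*(q)^u$ converges for some $u \in [0,s)$, because $s > s(Q,\Psi)$. It also converges for $u = m$, because $\Psi_* \leq \Psi$. Let $u$ be the smaller of these two exponents, so that $u < s$ and $u \leq m$.

Choose $\phi \in C_c^{\infty}(\RR^m)$ with $\phi \geq \one_{[-1,1]^m}$. Then $\one_{A_q} \leq \Psi(q)^m \Phi_q$. Integrate the expansion of $\Phi_q$ term by term against $\mu$, and use \eqref{coeff} with $t = m-u$. By \eqref{rank-one} and the decay of $\widehat{\mu}$,
\begin{align*}
\mu(A_q)
&\ll \Psi(q)^m + \Psi(q)^m \sum_{k \in \ZZ^m \setminus \{0\}} (\Psi(q)|k|)^{u-m} (|k|\,|q|)^{-s} \\
&= \Psi(q)^m + \frac{\Psi(q)^u}{|q|^s} \sum_{k \in \ZZ^m \setminus \{0\}} |k|^{-m-(s-u)}
\ \ll\ \Psi(q)^m + \Psi_*(q)^u,
\end{align*}
with constants independent of $q$. Thus $\sum_{q \in Q} \mu(A_q) < \infty$, and $\mu(E) = 0$ by \eqref{limsup} and the Borel--Cantelli lemma. \qed

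\section{Proof of Proposition \ref{lower}}

\subsection{Divisor Bound}

For $\ell \in \ZZ^{mn} \setminus \{0\}$, let $R(\ell)$ be the number of pairs $(k,q) \in \ZZ^m \times \ZZ^n$ with $kq^T = \ell$.

\begin{lemma}\label{divisor}
For every $\eta > 0$, we have $R(\ell) \ll_{\eta} |\ell|^{\eta}$.
\end{lemma}

\begin{proof}
Fix an entry $\ell_{ij} \neq 0$. If $kq^T = \ell$, then $k_i$ divides $\ell_{ij}$. Moreover, $k_i$ determines $q$ through the $i$-th row of $\ell$, and $q$ determines $k$ through the $j$-th column. So $R(\ell) \leq 2\sigma_0(|\ell_{ij}|)$, where $\sigma_0$ counts positive divisors. It remains to recall the classical bound $\sigma_0(a) \ll_{\eta} a^{\eta}$. If $a = \prod p^{\nu_p}$, then $\sigma_0(a) a^{-\eta} = \prod (\nu_p+1)p^{-\nu_p \eta}$. Each factor with $p^{\eta} \geq 2$ is at most $1$. There are at most $2^{1/\eta}$ other factors, and each is at most $\sup_{\nu \geq 0} (\nu+1)2^{-\nu\eta} < \infty$.
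\end{proof}

\subsection{Weighted Average}

\begin{lemma}\label{average}
For every $N \in \NN$ and $\epsilon > 0$, there is a smooth $\ZZ^{mn}$-periodic function $F \geq 0$ with $\supp F \subseteq U_N$ and
\begin{equation}\label{flat}
\widehat{F}(0) = 1, \qquad |\widehat{F}(\ell)| \leq \epsilon (1+|\ell|)^{-s} \quad \text{for all } \ell \in \ZZ^{mn} \setminus \{0\}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\phi \in C_c^{\infty}(\RR^m)$ with $\phi \geq 0$, $\int \phi = 1$, and $\supp \phi \subseteq (-1,1)^m$. Then $\Phi_q$ is supported in the closed set $\{x : xq - \theta \in \ZZ^m + \Psi(q) \supp \phi\}$, which lies in $A_q$.

Fix $t$ with $s < t < s(Q,\Psi)$. For a finite non-empty set $S \subseteq \{q \in Q : |q| \geq N\}$, put
$$
W = \sum_{q \in S} \Psi_*(q)^t, \qquad F = \frac{1}{W} \sum_{q \in S} \Psi_*(q)^t\, \Phi_q.
$$
Then $F$ is smooth, periodic, non-negative, and supported in $U_N$, and $\widehat{F}(0) = 1$ by Lemma \ref{bump}. Now let $\ell \neq 0$. Whenever $q \in S$ and $kq^T = \ell$, \eqref{coeff} and \eqref{rank-one} give
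$$
\Psi_*(q)^t\, |c_{q,k}| \leq C_t \left( \frac{\Psi(q)}{|q|} \right)^{t} (\Psi(q)|k|)^{-t} = C_t\, |\ell|^{-t}.
$$
Summing over these pairs $(k,q)$ and applying Lemma \ref{divisor} with $\eta = t-s$, we get
$$
|\widehat{F}(\ell)| \leq \frac{C_t\, R(\ell)\, |\ell|^{-t}}{W} \ll \frac{(1+|\ell|)^{-s}}{W},
$$
with a constant independent of $S$ and $\ell$. Since $t < s(Q,\Psi)$, the series $\sum_{q \in Q,\, |q| \geq N} \Psi_*(q)^t$ diverges. So we can choose $S$ with $W$ large enough that \eqref{flat} holds.
\end{proof}

\subsection{Stability Lemma}

For $f \in C_c^{\infty}(\RR^{mn})$, define the norm
$$
\|f\| = \sup_{\xi \in \RR^{mn}} (1+|\xi|)^s |\widehat{f}(\xi)|.
$$

\begin{lemma}\label{stability}
For each $f \in C_c^{\infty}(\RR^{mn})$ there is a constant $B_f$, depending only on $f$ and $s$, such that $\|fF - f\| \leq B_f\, \epsilon$ whenever $F$ is a smooth $\ZZ^{mn}$-periodic function satisfying \eqref{flat}.
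\end{lemma}

\begin{proof}
Expanding $F$ in its Fourier series gives $\widehat{fF}(\xi) - \widehat{f}(\xi) = \sum_{\ell \neq 0} \widehat{F}(\ell) \widehat{f}(\xi - \ell)$. By \eqref{flat} and Peetre's inequality $1+|\xi| \leq (1+|\ell|)(1+|\xi - \ell|)$,
$$
(1+|\xi|)^s\, |\widehat{fF}(\xi) - \widehat{f}(\xi)| \leq \epsilon \sum_{\ell \in \ZZ^{mn}} (1+|\xi - \ell|)^s\, |\widehat{f}(\xi - \ell)|.
$$
The last sum is periodic in $\xi$, and it is bounded on $[0,1]^{mn}$ because $\widehat{f}$ is a Schwartz function. Let $B_f$ be its supremum.
\end{proof}

\subsection{The Measure \texorpdfstring{$\mu$}{mu}}

Start with any non-negative $f_0 \in C_c^{\infty}(\RR^{mn})$ with $\int f_0 = 1$. Given $f_{j-1}$, take $F_j$ from Lemma \ref{average} with $N = j$ and with $\epsilon$ so small that $B_{f_{j-1}} \epsilon \leq 2^{-j-1}$. Set $f_j = f_{j-1} F_j$. Then $f_j$ is smooth and non-negative, and
$$
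\supp f_j \subseteq U_j \cap \supp f_{j-1}, \qquad \|f_j - f_{j-1}\| \leq 2^{-j-1},
$$
the latter by Lemma \ref{stability}. It follows that $\|f_j - f_0\| \leq 1/2$ for all $j$. In particular,
$$
\frac12 \leq \int f_j \leq \frac32, \qquad |\widehat{f_j}(\xi)| \leq \Big( \|f_0\| + \frac12 \Big) (1+|\xi|)^{-s}.
$$
The measures $f_j\, dx$ all live on the compact set $\supp f_0$, so a subsequence converges weakly to a positive measure $\mu$. Along this subsequence the Fourier transforms converge pointwise. Hence $\mu$ has mass in $[1/2, 3/2]$ and $|\widehat{\mu}(\xi)| \ll (1+|\xi|)^{-s}$. Since the compact sets $\supp f_j$ decrease,
$$
\supp \mu \subseteq \bigcap_{j=1}^{\infty} \supp f_j \subseteq \bigcap_{j=1}^{\infty} U_j = E.
$$
Dividing $\mu$ by its mass proves Proposition \ref{lower}, and with it Theorem \ref{main-thm}. \qed

\begin{remark}
The only arithmetic input above is the bound $\sigma_0(a) \ll_{\eta} a^{\eta}$. It is unavoidable, in the sense that Theorem \ref{main-thm} directly implies it. Indeed, suppose that $\sigma_0(a_j) \geq a_j^{\eta}$ for some $\eta > 0$ and some increasing sequence of integers $a_j \geq 2^j$. Let $Q$ be the set of positive divisors of the $a_j$. For $q \in Q$, let $a(q)$ be the least $a_j$ divisible by $q$, and put $\Psi(q) = q\, a(q)^{-3}$. Then $\sum_{q \in Q} \Psi(q) \leq \sum_j a_j^{-1} < \infty$. Also $\sum_{q \in Q} \Psi_*(q)^s \geq a_j^{\eta - 3s}$ for all $j$ and all $s \geq 0$, so $s(Q,\Psi) \geq \eta/3$. Multiplying the inequality $|xq-r| < \Psi(q)$ by the integer $a(q)/q$ shows that
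$$
E(1,1,Q,\Psi,0) \subseteq E(1,1,\{a_1, a_2, \ldots\},|q|^{-2},0).
$$
But the theorem gives the first set positive Fourier dimension and the second set Fourier dimension zero, a contradiction.
\end{remark}

\begin{thebibliography}{99}

\bibitem{bluhm}
C.~Bluhm, \emph{On a theorem of Kaufman: Cantor-type construction of linear fractal Salem sets}, Ark. Mat. \textbf{36} (1998), 307--316.

\bibitem{cai-hambrook}
T.~Cai and K.~Hambrook, \emph{On the exact Fourier dimension of sets of well-approximable matrices}, arXiv:2403.19410 (2024).

\bibitem{fraser-nguyen}
R.~Fraser and T.~Nguyen, \emph{Sharp Fourier decay estimates for measures supported on the well-approximable numbers}, Ann. Fenn. Math. \textbf{50} (2025), 483--510; arXiv:2409.02854.

\bibitem{hambrook}
K.~Hambrook, \emph{Explicit Salem sets and applications to metrical Diophantine approximation}, Trans. Amer. Math. Soc. \textbf{371} (2019), 4353--4376.

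\bibitem{hambrook-yu}
K.~Hambrook and H.~Yu, \emph{Non-Salem sets in metric Diophantine approximation}, Int. Math. Res. Not. IMRN (2023), no.~15, 13136--13152.

\bibitem{he}
Y.~He, \emph{Hausdorff measure and Fourier dimensions of limsup sets arising in weighted and multiplicative Diophantine approximation}, arXiv:2504.09411 (2025).

\bibitem{he-li-wang}
Y.~He, B.~Li, and B.~Wang, \emph{Fourier dimension for exactly approximable matrices}, arXiv:2610.23680 (2026).

\bibitem{kaufman}
R.~Kaufman, \emph{On the theorem of Jarn\'{\i}k and Besicovitch}, Acta Arith. \textbf{39} (1981), 265--267.

\bibitem{korner}
T.~W. K\"orner, \emph{Hausdorff and Fourier dimension}, Studia Math. \textbf{206} (2011), 37--50.

\bibitem{mattila}
P.~Mattila, \emph{Fourier Analysis and Hausdorff Dimension}, Cambridge University Press, 2015.

\bibitem{pvzz}
A.~D. Pollington, S.~Velani, A.~Zafeiropoulos, and E.~Zorin, \emph{Inhomogeneous Diophantine approximation on $M_0$-sets with restricted denominators}, Int. Math. Res. Not. IMRN (2022), no.~11, 8571--8643.

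\bibitem{salem}
R.~Salem, \emph{On singular monotonic functions whose spectrum has a given Hausdorff dimension}, Ark. Mat. \textbf{1} (1951), 353--365.

\bibitem{tan-zhou-mult}
B.~Tan and Q.-L. Zhou, \emph{Non-Salem sets in multiplicative Diophantine approximation}, arXiv:2409.12557 (2024).

\bibitem{tan-zhou-ds}
B.~Tan and Q.-L. Zhou, \emph{Fourier dimension in inhomogeneous Duffin--Schaeffer conjecture}, arXiv:2604.13868 (2026).

\end{thebibliography}

\end{document}
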